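# Exact Superdiffusive Exponents in the Dissipative Standard Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that transport along the unfolded phase of the dissipative standard map can be superdiffusive for all time. Arbitrarily close to the crisis of every ballistic window of the sine map, and for a set of damping constants of density one, there are parameters at which the moment of order $2m$ grows like $n^{2m-1/2}$, and others at which it grows like $n^{2m-1/4}$. The mean square displacement is then of order $n^{3/2}$ or $n^{7/4}$. The sticky set is a neutral ballistic periodic orbit that is not a sink. Such an orbit cannot exist in the one-dimensional limit. At these parameters the damping is strong, the frequency shift is small but nonzero, and the flights are transient.

**A trajectory that lingers near a moving invariant set performs a long flight, and a power law for the flights makes transport anomalous. With dissipation, lingering usually ends in capture or in exponentially fast escape. Simulations of the dissipative standard map [1] suggested that something intermediate happens near its crises. We construct parameters at which it does, and we find the exponents.**

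The dissipative standard map [2] has parameter windows in which trajectories are attracted to a ballistic mode. Zaslavsky and Edelman [1] observed superdiffusion near the crisis that closes such a window. Their evidence is numerical and does not settle on an asymptotic exponent. They attributed the effect to a sticky set and left open whether that set is a sink. The rigorous theory of Wang and Young [3] gives chaotic attractors with Gaussian statistics for strongly dissipative maps of this type. In the one-dimensional limit, Korabel and Klages [4] found numerically the exponents 0, 1 and 2 for the mean square displacement. Intermediate exponents are well understood for maps that are given a marginal fixed point by design [5,6], and such a point is known to cause polynomial escape through a hole [7]. We know of no earlier proof of an intermediate exponent for the dissipative standard map itself.

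The map is
$$p_{n+1}=bp_n+K\sin x_n,\qquad x_{n+1}=x_n+\Omega+p_{n+1},\qquad b=e^{-\Gamma}.$$
Put $\omega=(1-b)\Omega$, $\theta=(K,\omega)$ and $f(x)=x+\omega+K\sin x$. In the variables $(x,y)=(x_n,x_{n-1})$ it becomes
$$F(x,y)=\bigl(f(x)+b(x-y),\,x\bigr). \tag{1}$$
The phase is real, and $\equiv$ means equality modulo $2\pi$. For $\Gamma=\infty$ we get the sine map $f$. It has a maximum at $c=\arccos(-1/K)$ and a minimum at $d=-c$.

Fix an integer $l\ge1$. For $\omega=0$ and $K>2\pi l$, the point $\beta=\arcsin(2\pi l/K)$ is a ballistic orbit of $f$ with step $2\pi l$. Let $\beta'\in(c,\pi)$ satisfy $f(\beta')=f(\beta)$. The crisis $K_l$ of the $l$th window is the least $K>2\pi l$ with $f(c)-2\pi l=\beta'$. It exists because the left side is below $c$ near $K=2\pi l$ and exceeds $\pi$ for large $K$. The crisis studied in [1] is the counterpart of $K_2$ at $\Gamma=5$.

As in [1], transport is measured by $\langle|x_n-x_0|^{2m}\rangle\sim n^{\mu(m)}$. The average is over any bounded, compactly supported probability density on the cylinder that has a positive lower bound on $|p|\le2K$. We write $\lesssim$ and $\asymp$ for one-sided and two-sided bounds up to constant factors.

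**Theorem.** *Let $l\ge1$, $\sigma\in\{1/2,1/4\}$ and $\varepsilon>0$. For every $\Gamma$ in a subset of $(0,\infty)$ of asymptotic density one, there are $K,\Omega$ with $|K-K_l|+|\Omega|<\varepsilon$ such that*
$$\langle|x_n-x_0|^{2m}\rangle\asymp n^{2m-\sigma}\qquad(n\to\infty)\quad\text{for all }2m>\sigma. \tag{2}$$
*At these parameters the map has a ballistic periodic orbit with multiplier $-1$ that attracts only a set of zero area. Almost every trajectory has bounded phase.*

The proof starts from a sine map in which $c$ falls on $d$, and $d$ lies in a stationary interval at its own crisis. For $b>0$ the value taken at a fold depends on the past of the trajectory. We arrange that the stationary interval remains a trap, while a trajectory passing through both folds can overshoot it and come back. Its return map is a monotone cubic with a neutral fixed point. Finally we show that all other trajectories lose area fast enough.

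For $\theta$ near $(K_l,0)$, let $\beta_\pm$ be the continuations of $\pm\beta$, so that $f(\beta_\pm)=\beta_\pm\pm2\pi l$. Put $J=[\beta_-,\beta_+]$. Define $\psi_k(x)\in J$ by $f(\psi_k(x))=x+2\pi k$ whenever this is possible. For $|k|\le l$ the branch $\psi_k$ maps $J$ into itself. Both $\psi_0$ and $\psi_l$ are also defined near $d$.

**Lemma 1.** *Arbitrarily near $(K_l,0)$ there is $\theta_0$ whose sine map $f_0$ has the following properties.*

*(a) There are $q\ge2$ and an interval $W=[r,r']$ around $d$ on which $f_0^q$ has a single critical point, a nondegenerate maximum at $d$. Moreover $f_0^q(d)=r'$, $f_0^q(r')=f_0^q(r)=r$ and $\gamma_0=(f_0^q)'(r)>1$. The intermediate images of $W$ avoid $W$ and $c$ modulo $2\pi$.*

*(b) For some $j\ge2$ not divisible by 3, $f_0^j(c)\equiv d$, and $f_0^j$ has a nondegenerate minimum at $c$. The intermediate iterates avoid $W$ and $c$.*

*(c) If the orbit in (b) is translated to end at $d$, its preceding point lies to the right of $f_0^{q-1}(W)$.*

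*(d) The functions $f^j(c)-d$ and $f^q(d)-r'$ of $\theta$ have independent gradients at $\theta_0$.*

*(e) All periodic orbits are repelling. Some sequence of inverse branches takes $J$ to intervals converging to the cycle of $r$ from outside $W$.*

*Proof.* Put $D_+=f^2(c)-4\pi l-\beta_+$ and $D_-=f^2(d)+4\pi l-\beta_-$. Both vanish at $(K_l,0)$, and we first show that they are local coordinates. By symmetry $D_-(K,\omega)=-D_+(K,-\omega)$, so it suffices that neither of the derivatives
$$\partial_\omega D_+=1+f'(\beta')+\frac1{f'(\beta)-1},\qquad \partial_KD_+=\sin\beta'+f'(\beta')\sin c+\frac{\sin\beta}{f'(\beta)-1}$$
vanishes. Let $\varrho=(c-\beta)/(\beta'-c)$. Concavity on $[0,\pi]$ gives $-f'(\beta')>1+\varrho$ and $f'(\beta)>1+1/\varrho$, so $\partial_\omega D_+<0$. The identity $f(c+t)-f(c-t)=2(t-\sin t)$ gives $\varrho<1$. Hence $K\cos\beta>1=-K\cos c$, and $\sin\beta<\sin c$. Also $\sin\beta'<\sin c$, so $\partial_KD_+<\sin c\,\partial_\omega D_+<0$. We have shown as well that $f'>2$ on $J$, so the $\psi_k$ are contractions.

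Take a large $n$ not divisible by 3 and impose
$$D_+=\psi_l^n\psi_0(d)-\beta_+. \tag{3}$$
The right side tends to zero in $C^1(\theta)$. Thus (3) defines a curve close to $D_+=0$, on which (b) holds with $j=n+3$.

Put $\Xi=f^2+4\pi l$, $\psi=\psi_{-l}^n\psi_l^{n+2}$ and $q=2n+4$. Near $d$, $\psi-\beta_-\to0$ in $C^1(x,\theta)$, and $\psi$ has bounded distortion. The shifts add up to zero, so $f^q=\psi^{-1}\Xi$ wherever the right side is defined. Write $\epsilon=\psi'(d)$ and $\Xi(d+u)=\Xi(d)-\alpha u^2+O(u^3)$, where $\alpha>0$. In the variable $z=\alpha u/\epsilon$, the map $f^q$ converges in $C^2$ on compact sets to
$$z\mapsto A-z^2,\qquad A=\alpha\epsilon^{-2}\bigl(\Xi(d)-\psi(d)\bigr).$$
Along (3), $A$ covers $[1,3]$. The intermediate value theorem gives (a) at some $A=2+o(1)$. Property (c) is the inequality $\psi_0(d)>\psi_l(d)-2\pi l$.

The endpoints satisfy $\Xi(r)=\Xi(r')=\psi(r)$, with $\Xi'(r)\sim4\epsilon$ and $\Xi'(r')\sim-4\epsilon$. Differentiation in $\theta$ gives $\epsilon\nabla r=-\frac13\nabla D_-+o(1)$ and $\epsilon\nabla r'=\frac13\nabla D_-+o(1)$. Therefore $\nabla(\Xi(d)-\psi(r'))=\frac23\nabla D_-+o(1)$. Together with (3), this proves (d).

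The Schwarzian derivative of $f_0$ is negative, so by Singer's theorem [8] every nonrepelling cycle attracts a critical point. Both critical orbits land on the repelling cycle of $r$, so all cycles are repelling. For a fixed small $\epsilon_0$ and large $n$, the image $\Xi([d-\epsilon_0,r])$ contains $[\beta_-,\psi(r)]$. It therefore contains $\psi_{-l}^k(J)$ for large $k$. The increasing branch $\Xi^{-1}\psi$ maps $[d-\epsilon_0,r]$ into itself. All its fixed points are attracting, so $r$ is the only one. This proves (e). ∎

We also use Mañé's theorem [9]. For a $C^2$ circle map with critical points and only repelling cycles, derivatives grow uniformly exponentially along orbit segments avoiding a given neighborhood of the critical points. The points that avoid it forever have measure zero. In particular, the open set $\mathcal O$ of points whose $f_0$-orbit meets $\operatorname{int}W\setminus\{d\}$ modulo $2\pi$ has full measure.

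Put $M=3j$. A *past* of $w_0\in\{c,d\}$ is a real sequence $w=(w_1,\dots,w_M)$ with $f_0(w_i)=w_{i-1}$. There are finitely many. A past contains a critical point only if $w_0=d$ and it retraces the orbit in (b). Let $a$ be the past of $c$ obtained by always taking the leftmost preimage. Then $f_0'(a_i)>0$.

Continue $a$ backward as follows. Take one preimage on an increasing or a decreasing lap; each lap covers the circle. Pass into $J$ by $\psi_0$, optionally apply $\psi_1$, and then use (e). Read forward, this is a path from $r$ to $c$. The two choices let us prescribe the sign of the derivative along the path, and make the loop $c\to d\to r\to c$ shift the phase by a nonzero multiple of $2\pi$.

Choose a small $2\pi$-periodic neighborhood $U$ of the critical points. Its closure should avoid this path, the noncritical points of all pasts, and the intermediate images of $W$. Its component at $d$, and the $f_0^j$-image of its component at $c$, should lie compactly inside $W$ modulo $2\pi$.

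We now let $b\to0$ and $\theta\to\theta_0$, working in the absorbing strip $|x-y|\le2K_l$. Until the last step of Lemma 5, constants do not depend on $b$. The symbol $O_*$ means a bound that also holds for all derivatives up to a fixed order. Order twenty at the outset is ample.

**Lemma 2.** *Let $G=G^0+O_*(\epsilon)$ map a strip into itself, where $G^0=O_*(1)$ does not depend on $y$. Let $\chi(x)$ be a cutoff on whose support $|\partial_xG_1^0|$ is bounded below. For small $\epsilon$ there is a line field $dx=\varphi\,dy$, with $\varphi=O_*(\epsilon)$, that is invariant where $\chi=1$ and vertical where $\chi=0$. Parameters may be included among the variables.*

*Proof.* Solve
$$\varphi=\chi\,\frac{(\varphi\circ G)\,\partial_yG_2-\partial_yG_1}{\partial_xG_1-(\varphi\circ G)\,\partial_xG_2}.$$
Where $\chi=1$, this is the invariance condition. The right side maps a $C^k$ ball of radius $C\epsilon$ into itself with Lipschitz constant $O(\epsilon)$. ∎

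Apply this to $F$, with $\chi=0$ near the critical points and $\chi=1$ near the complement of $U$. Label each integral curve by the point $(\xi,\xi)$ where it meets the diagonal, and write it as $x=X(\xi,y)=\xi+O_*(b)$. In these coordinates $F(\xi,y)=(H(\xi,y),X(\xi,y))$ with $H=f+O_*(b)$, and
$$H=\hat f(\xi),\qquad\partial_yX=b/f'(\xi)+O_*(b^2)\qquad\text{outside }U, \tag{4}$$
$$X=\xi,\qquad\partial_yH=-b+O_*(b^2)\qquad\text{near }c,d. \tag{5}$$
Outside $U$ the motion of $\xi$ is thus exactly one-dimensional. Let $\hat W=[\hat r,\hat r']$ and $\gamma$ be the continuations of $W$ and $\gamma_0$ for $\hat f$.

Let $w$ be a past without critical points, and let $\xi$ be near $w_0$. Pull $\xi$ back along $w$ by $\hat f$, start there on the diagonal, and apply $F^M$. Call the resulting second coordinate $Y_w(\xi)$. By (4), any trajectory arriving along $w$ satisfies
$$y=Y_w(\xi)+e,\qquad e=O_*(b^M)\text{ as a function of }(\xi,y_{-M}). \tag{6}$$
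If $w,w'$ first differ at index $i$, then (4) also gives $Y_w-Y_{w'}=O_*(b^{i-1})$ and, as $\xi\to w_0$,
$$b^{1-i}(Y_w-Y_{w'})\to\frac{w_i-w_i'}{f_0'(w_1)\cdots f_0'(w_{i-1})}. \tag{7}$$

A trajectory near $d$ overshoots $\hat W$, after $q$ steps, by
$$\zeta=Z(\xi,y)=\hat f^{q-1}(H(\xi,y))-\hat r'.$$
By (a) and (5), $\partial_yZ$ is positive and of order $b$. A visit near $c$ is followed after $j$ steps by a visit near $d$. We call this pair a *double passage*, and any other visit near $d$ a *single passage*. In both cases $h_w$ denotes $\zeta$ as a function of the entry point, when the past at entry is $w$ and $e=0$.

Let $c_*$ be the critical point of $\hat f^{j-1}(H(\xi,Y_a(\xi)))$ near $c$, and put $u=\xi-c_*$. Let $Y(\xi_j,u)$ be the second coordinate on arrival near $d$, obtained by applying $X$ along the orbit in (b) to the initial value $c_*+u$. Let $d_*$ and $t_2$ be the critical point and critical value of $Z(\xi,Y(\xi,0))$. By Taylor's formula and (4), (5), (7), a double passage with $e=0$ is described by
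$$\xi_j\equiv d_*+t_1+\alpha_1(u)u^2+\delta_wD_w(u),\qquad \zeta=t_2-\alpha_2(\xi_j)(\xi_j-d_*)^2+b^j\alpha_3(\xi_j,u)\,u. \tag{8}$$
Here $\delta_a=0$, and $\delta_w=b^i$ if $w$ first differs from $a$ at index $i$. All coefficients are $O_*(1)$. At the critical points the $\alpha_i$ tend to limits $\bar\alpha_1>0$, $\bar\alpha_2>0$ and $\bar\alpha_3<0$. The last sign comes from $(f_0^{j-1})'(f_0(c))<0$. The same inequality and the leftmost choice of $a$ make $D_w$ positive and of order one.

By (d), $(t_1,t_2)$ are coordinates on the $\theta$-plane. Set
$$s=b^{j/3},\qquad(t_1,t_2)=(s^2T_1,s^4T_2),\qquad b=\kappa^3\gamma_0^{-3N},$$
with $T$ bounded, $1\le\kappa\le\gamma_0$ and $N$ a large integer. Then $b^M=s^9$, $\theta=\theta_0+O(b)$ and $(\gamma/\gamma_0)^N\to1$. By (8),
$$s^{-4}h_a(sz)\to T_2-\bar\alpha_2(T_1+\bar\alpha_1z^2)^2+\bar\alpha_3z \tag{9}$$
with derivatives on compact sets. The linear term is the effect of finite damping.

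Define $z_*>0$ by $8\bar\alpha_1^2\bar\alpha_2z_*^3=-\bar\alpha_3$. At $T_*=(-3\bar\alpha_1z_*^2,\,12\bar\alpha_1^2\bar\alpha_2z_*^4)$ the limit in (9) is
$$Q(z)=-\bar\alpha_1^2\bar\alpha_2(z-z_*)^3(z+3z_*).$$
It has a horizontal inflection at level zero and a positive nondegenerate maximum at $-2z_*$. For $T$ near $T_*$, let $u_*\approx sz_*$ be the inflection point of $h_a$, and put $v=u-u_*$. There $h_a'''$ is negative and of order $s$.

Koenigs' linearization of $\hat f^q$ at $\hat r$ is $O_*(1)$ and converges to that of $f_0^q$. Consider the branch that takes $\hat r'+\zeta$ along the cycle of $\hat r$ for $5jN$ periods and then along the chosen path to $c$. It takes some $\zeta_*\asymp s^5$ to $c_*+u_*$ modulo $2\pi$. Its derivative $\Lambda$ there has order $s^{-5}$, and we choose the path so that $\Lambda>0$. Its $k$th derivative is $O(\Lambda^k)$. Put
$$\lambda=\bigl(6/|\Lambda h_a'''(u_*)|\bigr)^{1/2}\asymp s^2,\qquad v=\lambda V,\qquad e=s^8E,$$
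$$\nu_1=\Lambda(h_a(u_*)-\zeta_*)/\lambda,\qquad\nu_2=-\Lambda h_a'(u_*).$$
For bounded $\nu$, bounded $V$ and $|E|\le1$, the return map along this loop is
$$(V,E)\mapsto(\nu_1-\nu_2V-V^3,\,0)+O_*(s). \tag{10}$$
Indeed, the quartic remainder of $h_a$ contributes $\Lambda\lambda^3=O(s)$, the variable $E$ contributes $\Lambda s^8/\lambda=O(s)$, and the nonlinearity of the branch contributes $O(\lambda)$. The second component is $O_*(s)$ by (6). Here $y_{-M}$ is $O_*(1)$ in $(V,E)$, because the earlier values of $\xi$ are and the recursion (4) for $y$ contracts.

Fix a large constant $\rho$, to be chosen in Lemma 5. For $\nu_2>1/2$ the cubic has no real critical point. Lemma 2, with a compactly supported cutoff equal to one on $|V|\le\rho+2$, then gives a coordinate $\hat V=V+O_*(s)$. For $|\hat V|\le\rho+1$ the return map acts on this coordinate by a decreasing map $g$, which is $O_*(s)$-close to the cubic. Let $V_0$ be its fixed point.

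**Lemma 3.** *For small $b$ we can choose $T=T_*+o(1)$, with $\nu$ bounded and $\nu_2>1/2$, so that $g'(V_0)=-1$ and*
$$g^2(V)=V+(V-V_0)^{1+1/\sigma}\,\varpi(V)\quad\text{for }|V|\le3,\qquad\varpi\asymp1,\quad\varpi'=O(1). \tag{11}$$

*Proof.* Centered at its fixed point, the cubic is $-t-t^3$ for $\nu^*=(0,1)$ and $-t+t^2-t^3$ for $\nu^*=(-16/27,2/3)$. Their second iterates are
$$t+t^3\bigl(1+(1+t^2)^3\bigr),\qquad t+t^5(t^2-t+2)(t^2-2t+2).$$
Use the first for $\sigma=1/2$ and the second for $\sigma=1/4$.

Write $g(V_0+t)=V_0-g_1t+g_2t^2-g_3t^3+\cdots$ and put $\iota(g)=(g_1,g_2/\sqrt{g_3})$. On the cubic family $\iota=(\nu_2+3V_0^2,-3V_0)$ is a local homeomorphism in $\nu$. It suffices to make $\iota(g)$ equal to its value at $\nu^*$. Then $g_1=1$, and the second iterate is $t+2(g_3-g_2^2)t^3+\cdots$. When the cubic term vanishes, so does the quartic term, because $g^2$ commutes with $g$. Taylor's formula with integral remainder now gives (11).

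By (9), the map
$$T\mapsto\bigl(s^{-4}(h_a(u_*)-\zeta_*),\ s^{-3}h_a'(u_*)\bigr)$$
converges uniformly near $T_*$ to a map vanishing at $T_*$. The limit is a local diffeomorphism: $T_2$ changes only its first component, and the $T_1$-derivative of its second is $-4\bar\alpha_1\bar\alpha_2z_*$. We obtain $\nu$ by multiplying the two components by factors of order $s^{-3}$ and $s^{-2}$. Brouwer's theorem therefore solves $\nu(T)=\mathcal M(T)$ for any uniformly bounded continuous $\mathcal M$, with $T=T_*+o(1)$.

Where $\nu(T)$ lies in a small closed disc about $\nu^*$, the map $g$ has the same $\iota$ as the cubic with parameter $\nu(T)+R(T)$. Here $R$ is continuous and $o(1)$. Extend $R$ continuously with the same bound, and take $\mathcal M=\nu^*-R$. The solution has $\nu(T)$ inside the disc, as required. ∎

Fix these parameters. The point $V_0$ gives a periodic orbit of $F$ with multiplier $-1$ and nonzero shift. We record two standard consequences of (11). Let $t$ and $t^+$ be successive distances from $V_0$ under $g^2$. Then $t^{-1/\sigma}$ decreases by an amount of order one at each step, so
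$$\text{a point that leaves }|V|\le3\text{ after }k\ge1\text{ steps starts at distance }\asymp k^{-\sigma}\text{ from }V_0. \tag{12}$$
Also $\log[(g^2)'\,(t/t^+)^{1+1/\sigma}]=O(t^+-t)$, which is summable along an orbit. The derivative up to that exit is thus of order $k^{1+\sigma}$. For $|V|\ge3$ we have $|g'|\ge2$ and $|g(V)|\ge2|V|$. Hence, with a constant independent of $\rho$,
$$|(g^k)'(V)|\gtrsim(k+1)^{1+\sigma} \tag{13}$$
whenever the first $k$ points of the orbit lie in $[-\rho-1,\rho+1]$ and $|g^k(V)|>3$.

We turn to the rest of phase space. Let $\tau$ be the first time $n$ at which $\xi_n$ and $\xi_{n+q}$ lie in the same translate of $\hat W$. From then on the trajectory returns to that translate every $q$ steps. To see this, note that at time $n+q$ the coordinate $y$ is close to $f_0^{q-1}(W)$. If $\xi$ is near $d$, then (c) and $\partial_yZ\asymp b$ give $\zeta\le t_2-\mathrm{const}\cdot b<0$. Near the endpoints of $\hat W$ the claim follows from (4), and elsewhere from (a). We say that the trajectory is trapped at time $\tau$.

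Since $Z\le O(b)$, a visit to $U$ that does not lead at once to trapping is $o(1)$-close to a critical point. It is followed, after the passage, by at least $\mathrm{const}\cdot N$ steps near the cycle of $r$. By compactness, the preceding $M$ steps are $o(1)$-close to one of the pasts.

**Lemma 4.** *There is an open set of full measure of values of $\kappa$ for which the following holds, uniformly on its compact subsets. Suppose a passage is preceded by $M$ steps outside $U$, and the trajectory is not trapped within $n_0$ further steps, where $n_0=O(N)$. Then $\zeta>0$, and the entry point lies in one of boundedly many intervals of the following types.*

*(i) Either $|h_w'|\gtrsim b^{i/2}$ and $\zeta\lesssim b^i$ for some $1\le i\le j$, or $|h_w'|\gtrsim s^3$ and $\zeta\lesssim s^4$.*

*(ii) The passage is double, $\delta_w=o(s^2)$, $|v|\le\epsilon_1s$ for a small constant $\epsilon_1$, and*
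$$|h_w'|\gtrsim s\,(s^4+v^2+\delta_w),\qquad|h_w-\zeta_*|\lesssim s^6+s^2(v^2+\delta_w). \tag{14}$$

*Proof.* If $\zeta\le0$, the trajectory is trapped. By (6), $\zeta=h_w+O(s^9)$.

The past of a single passage first differs from the orbit in (b) at some $i\le j$. By (7) and $t_2=O(b^{4j/3})$, the function $h_w$ has a nondegenerate maximum $b^i(B_w+o(1))$ with $B_w\ne0$. If $B_w<0$, the trajectory is trapped.

In a double passage, $\delta_w$ is either much larger or much smaller than $s^2$, since $3\nmid j$. If it is much larger, or if $|u|/s$ exceeds a large constant, the negative square in (8) dominates and the trajectory is trapped. This uses $D_w>0$. In the remaining case $s^{-4}h_w(sz)\to Q(z)$.

The positive maxima are therefore finitely many numbers $b^\eta(B+o(1))$, where $3\eta$ is an integer and $B>0$ depends only on $f_0$. By Koenigs' theorem,
$$P(t)=\lim_{k\to\infty}f_0^{q(k+1)}(r'+\gamma_0^{-k}t)$$
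is a nonconstant analytic function. An overshoot $\zeta=b^\eta B'$ is carried in $3\eta N+1$ periods to $P(\kappa^{3\eta}B')+o(1)$. Require $P(\kappa^{3\eta}B)\in\mathcal O$ for each of the finitely many maxima. This defines an open set of $\kappa$ of full measure. For such $\kappa$, every overshoot within a fixed small relative distance of a maximum leads to trapping in $O(N)$ steps. Removing these entry points leaves intervals of type (i) and the neighborhood of the inflection.

In that neighborhood $-h_a'''\asymp s$, while $h_a''(u_*)=0$ and $-h_a'(u_*)\asymp s^5$. Thus $-h_a'\asymp s^5+sv^2$. Also $h_a(u_*)-\zeta_*=O(s^7)$. From (8),
$$h_w-h_a=O(s^2\delta_w),\qquad h_w'-h_a'=-\delta_wD_w\bigl(4\bar\alpha_1\bar\alpha_2u+o(s)\bigr).$$
Since $u\approx sz_*>0$, the last correction has the same sign as $h_a'$. This gives (14). ∎

**Lemma 5.** *For these $\kappa$, a suitable $\rho$ and large $N$, the set $\{\tau>n\}$ in the strip on the cylinder has area $O(n^{-\sigma})$.*

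*Proof.* A trajectory with large $\tau$ begins $M$ consecutive steps outside $U$ within a bounded time. The Jacobian is constant, so we may assume it does so at time zero. By Fubini's theorem it suffices to estimate the length of $\{\tau>n+n_0\}$ on each line $y=\mathrm{const}$.

Call a passage *weak* if it has type (ii) and $v^2+\delta_w\le\rho^2\lambda^2$. Call the others *strong*. By (14), a weak passage follows the chosen loop and returns to $c$ with past $a$. Divide the trajectory into rounds. Each round consists of a stretch outside $U$, a run of weak passages, and one strong passage. The first two parts may be empty. The strong passage ends on leaving a fixed small neighborhood of $\hat r$.

We give each part a label and a weight. For two trajectories that start on the same line and have the same labels so far, write $\Delta$ for the difference of their coordinates. The weight will bound the ratio of $|\Delta\xi|$ at the start of the part to $|\Delta\xi|$ at its end. The label of a passage includes its past, its interval from Lemma 4, and the translate in which it occurs.

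We first claim that at each entry
$$|\Delta e|\lesssim s^9|\Delta\xi|,\qquad|\Delta\zeta|\gtrsim\inf|h_w'|\cdot|\Delta\xi|, \tag{15}$$
where the infimum is over the segment between the entry points. By (4), the ratio $S=|\Delta y|/|\Delta\xi|$ obeys $S_{n+1}\le C+CbS_n$ outside $U$. It is initially zero. After a passage satisfying (15) it is $O(s^{-5})$, and the long stay near $r$ makes it bounded again more than $M$ steps before the next entry. Then (6) gives the first inequality. The second follows because $|h_w'|\gtrsim s^5$. This proves the claim by induction.

Label a stretch outside $U$ by the components of $\mathbb R\setminus U$ that it visits. Its weight is the supremum of $1/|(\hat f^k)'|$, where $k$ is its length. Let $\Sigma_k$ be the sum of these weights, with starting components counted modulo $2\pi$. Consider first $f_0$ and a slightly smaller $U$. By Mañé's theorem each branch extends, with bounded distortion, onto an interval of fixed size while avoiding a still smaller neighborhood. Distinct labels give disjoint domains. So $\Sigma_k$ is at most a constant times the length of the set avoiding that neighborhood for $k$ steps, which tends to zero. Thus $\Sigma_{k_0}<1/2$ for some $k_0$, and this persists for $\hat f$ and $U$. The sums are submultiplicative, so they decay exponentially, uniformly in $b$.

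The first weak passage of a run has weight $O(1)$, by (14), (15) and $\Lambda\asymp s^{-5}$. The next $k$ weak passages are iterates of $g$. Label them by $k$ and by the side on which they exit. By (15), $|\Delta\hat V|\asymp|\Delta V|$, and (13) gives weight $O((k+1)^{-1-\sigma})$. The total weight of runs is therefore bounded independently of $\rho$.

Label a strong passage also by the number $k$ of periods it spends near $\hat r$ and, in type (ii), by the sign of $v$. Then $\zeta\asymp\gamma^{-k}$, and the weight is $O(\gamma^{-k}/\inf|h_w'|)$. There are three contributions. Let $C_1$ be a large constant independent of $\rho$.

- In type (i), summing over $k$ gives $O(b^{1/2}+s)$.
- In type (ii), $|h_w'|\gtrsim\rho^2s^5$. The terms with $\gamma^{-k}\le C_1s^5$ therefore sum to $O(\rho^{-2})$.
- In type (ii) with $\gamma^{-k}>C_1s^5$, the second bound in (14) gives $v^2+\delta_w\gtrsim\gamma^{-k}s^{-2}$. The first then gives $|h_w'|\gtrsim\gamma^{-k}/s$. Each weight is $O(s)$, and there are $O(\log(1/s))$ values of $k$.

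The total weight of a round is thus at most $C\rho^{-2}+o(1)$, with $C$ independent of $\rho$. Choose $\rho$ and then $N$ so that it is less than $1/2$.

From now on constants may depend on $b$. Cut the last round off at time $n$. Since $\sum1/(2i^2)<1$, for some $i$ the $i$th round lasts at least $t=n/(2i^2)$. One of its three parts then lasts at least $t/3$. For a stretch outside $U$ or a strong passage, the corresponding weights have a sum exponentially small in $t$. For a run, (12) confines the second entry to an interval of length $O(t^{-\sigma})$. Pulling back through the preceding labels, we cover these initial points by sets of total diameter $O(2^{-i}t^{-\sigma})$. The sum over $i$ is $O(n^{-\sigma})$. ∎

*Proof of the Theorem.* The initial ensemble enters the strip in bounded time with bounded density. The increments of $x_n$ are bounded, and the phase stays bounded after trapping. Hence $|x_n-x_0|\lesssim1+\min(n,\tau)$. Lemma 5 gives
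$$\langle|x_n-x_0|^{2m}\rangle\lesssim1+\sum_{k\le n}k^{2m-1-\sigma}\lesssim n^{2m-\sigma}.$$

For the lower bound, take $|E|\le1$ and $|\hat V-V_0|\le\epsilon n^{-\sigma}$ with $\epsilon$ small. This set lies in $|p|\le2K$ and has area $\gtrsim n^{-\sigma}$. By (12), its points follow the ballistic loop until time $n$, so they move a distance $\gtrsim n$. This proves (2).

Lemma 5 also shows that almost every trajectory is trapped. The ballistic orbit therefore attracts only a null set. Finally, $\Gamma=3N\log\gamma_0-3\log\kappa$, and all large $N$ are admissible for each compact set of the values of $\kappa$ in Lemma 4. The admissible $\Gamma$ thus have density one. ∎

We close with the scope of the result. It shows that this map can have a sticky set that is not a sink, and that such a set can sustain superdiffusion forever. The mechanism needs finite damping: negative Schwarzian derivative makes every neutral cycle of the sine map attracting on at least one side [8]. The theorem does not cover the values $\Gamma=5$, $\Omega=0$ used in [1], and it does not identify the set found there. Our parameters are finely tuned, and the moments are dominated by rare flights that precede trapping. Whether a chaotic attractor of this map can itself carry an exponent $1<\mu(1)<2$ remains open.

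## Acknowledgments

The production of a cubic tangency from two quadratic ones, and the rescaling to a cubic map, are due to Gonchenko, Turaev and Shilnikov [10]. Kiriki and Soma [11] realized them in the Hénon family. The ordering of folds by their pasts follows the picture of Benedicks and Carleson [12]. Lemma 2 is the usual invariant section argument [13], and (12) is the type III intermittency of Pomeau and Manneville [14]. What is added here is the realization at the crises of the dissipative standard map, with the control of all other trajectories needed for (2).

## References

1. G. M. Zaslavsky and M. Edelman, Superdiffusion in the dissipative standard map, arXiv:0805.1952.
2. G. M. Zaslavsky, Phys. Lett. A **69**, 145 (1978).
3. Q. Wang and L.-S. Young, Commun. Math. Phys. **218**, 1 (2001); **225**, 275 (2002).
4. N. Korabel and R. Klages, Phys. Rev. Lett. **89**, 214102 (2002); arXiv:nlin/0211012.
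5. T. Geisel, J. Nierwetberg and A. Zacherl, Phys. Rev. Lett. **54**, 616 (1985).
6. R. Artuso and G. Cristadoro, Anomalous transport: a deterministic approach, arXiv:nlin/0302013.
7. M. Demers and B. Fernandez, Escape rates and singular limiting distributions for intermittent maps with holes, arXiv:1410.4995.
8. D. Singer, SIAM J. Appl. Math. **35**, 260 (1978).
9. R. Mañé, Commun. Math. Phys. **100**, 495 (1985); W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Chap. III.
10. S. Gonchenko, D. Turaev and L. Shilnikov, Nonlinearity **20**, 241 (2007).
11. S. Kiriki and T. Soma, Existence of generic cubic homoclinic tangencies for Hénon maps, arXiv:math/0608386.
12. M. Benedicks and L. Carleson, Ann. Math. **133**, 73 (1991).
13. M. Hirsch, C. Pugh and M. Shub, *Invariant Manifolds* (Springer, 1977).
14. Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).
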